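# Local Optimality of Frobenius Tests from a Shift and a Second Moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hansen, Ploberger and Tong that the corrected Frobenius test is asymptotically most powerful against a Gaussian Orthogonal Ensemble mixture of covariance alternatives when $p/n\to\gamma$. The mixture likelihood is never evaluated. We show that the alternative translates the standardized statistic by a constant $s$, and that the likelihood ratio, with the prior restricted to typical directions, has second moment at most $e^{s^2}+o(1)$. Letting $s$ tend to zero in these two estimates yields the normal limit of the statistic. Using them again at fixed $s$ yields the likelihood expansion. All three parts of the theorem follow under the original assumptions, with no spectral limit law and no martingale central limit theorem.

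## 1. Introduction

Whether a covariance matrix equals the identity is a classical question of multivariate analysis, and quadratic criteria for it go back to John (1971) and Nagao (1973). Ledoit and Wolf (2002) examined these criteria when the dimension $p$ is proportional to the sample size $n$. Chen, Zhang and Zhong (2010) introduced U-statistic versions, and Cai and Ma (2013) proved that such a statistic attains the minimax rate in Frobenius norm. Exact asymptotic power bounds are known for spiked alternatives (Onatski, Moreira and Hallin, 2013) and for correlations that decay away from the diagonal (Butucea and Zgheib, 2016).

Hansen, Ploberger and Tong (2026), henceforth HPT, found the exact bound for isotropic dense alternatives. They perturb the precision matrix in a direction drawn from the Gaussian Orthogonal Ensemble (GOE). Their main result, Theorem 1, states that the log likelihood ratio of the resulting mixture is asymptotically an affine function of the corrected Frobenius statistic.

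Their proof computes that likelihood. It integrates a factorized approximation in the eigenbasis of the sample covariance matrix, and evaluates the result using Marčenko–Pastur moments and GOE trace limits. It then matches a random centering, controls the tails of a data-dependent tilt of the prior, and proves a martingale central limit theorem. This paper asks: *how much of that calculation does the theorem need?*

Two elementary estimates suffice. Let $F_n$ be the standardized statistic and $s$ the standardized signal strength. The first estimate says that, up to a vanishing error, the law of $F_n$ under the alternative is the null law of $F_n+s$. The second says that a slightly modified likelihood ratio $L_n$ satisfies
$$
\limsup_n\mathbb E L_n^2\le e^{s^2}.
$$
For small $s$, these estimates leave no slack in the Cramér–Rao inequality, which forces $F_n$ to be asymptotically normal. For fixed $s$, they then leave no slack in the Cauchy–Schwarz inequality, which forces $L_n$ to be close to $e^{sF_n-s^2/2}$.

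The individual tools have precedents. The coupling behind the first estimate is the one HPT use for their conditional-flatness lemma (Supplement S.6), which they prove after, and with the help of, Theorem 1. We reverse that order and prove the coupling bound directly. The second estimate starts from a standard determinant formula (see Cai and Wu, 2020). Diakonikolas and Kane (2021) expand this formula for Gaussian symmetric perturbations in much the way we do, although they do not need the sharp constant.

Identifying a likelihood ratio by matching its second moment is the method of Janson (1995). Banerjee (2018) and Banerjee and Ma (2018) give a Gaussian version, and Moitra and Wein (2023) use a related argument for optimal error rates. HPT themselves use an $L^2$ expansion for their weak rank-one alternative (Supplement S.8). In these arguments the limit law of the statistic is a separate input, whereas here it is a consequence. For that step we use the classical fact that the normal law minimizes Fisher information at a given variance, which Shimizu (1975) applied to the central limit theorem. We implement it through the characteristic-function form of the method of Stein (1972), due to Tikhomirov (1980). Our contribution is to show that the two estimates alone give the whole theorem.

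Section 2 sets out the experiment. Section 3 states the theorem and deduces it from the two estimates, and Section 4 comments on scope. The Appendix proves the estimates. No result of HPT is assumed.

## 2. The dense experiment and the Frobenius statistic

We observe independent vectors $X_1,\dots,X_n\sim N_p(0,\Sigma)$, and $P_n$ denotes their joint law when $\Sigma=I_p$.

**Assumption 1** (Proportional regime). $\gamma_n:=p/n\to\gamma\in(0,\infty)$ as $n\to\infty$.

### 2.1. The GOE mixture

Let $Q_n$ be the GOE law of a symmetric $p\times p$ matrix $H$. The entries on and above the diagonal are independent, with $H_{ij}\sim N(0,1)$ for $i<j$ and $H_{ii}\sim N(0,2)$. This law is invariant under orthogonal conjugation, and for every fixed symmetric $C$,
$$
\operatorname{tr}(CH)\sim N(0,2\|C\|_F^2).\tag{1}
$$
Given a strength $\omega\ge0$, put
$$
A=\frac{\omega H}{n},\qquad \Sigma=(I_p+A+A^2)^{-1}.
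$$
Since $1+x+x^2\ge3/4$, the matrix $\Sigma$ is positive definite and $\|\Sigma\|_{\rm op}\le4/3$. Let $\ell_n(H)$ be the density of $N_p(0,\Sigma)^{\otimes n}$ with respect to $P_n$. The mixture alternative $G_n(\omega)$ is the law with $P_n$-density
$$
g_n(\omega)=\int\ell_n(H)\,\mathrm dQ_n(H).
$$

### 2.2. The corrected statistic

The statistic of HPT is
$$
U_n=\frac1{n^2}\sum_{i<j}\sum_{t<u}X_{it}X_{jt}X_{iu}X_{ju}
+\frac1{2n^2}\sum_i\sum_{t<u}(X_{it}^2-1)(X_{iu}^2-1).
$$
We work with its standardized form
$$
F_n=\frac{2U_n}{\gamma_n}=\frac1{np}\sum_{t<u}\operatorname{tr}\{(X_tX_t'-I_p)(X_uX_u'-I_p)\},\tag{2}
$$
and write $s=s_\omega=\omega^2\gamma/2$. Throughout, $Z$ is a standard normal variable, $\Phi$ is its distribution function, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

## 3. The likelihood expansion and optimality

**Theorem 1** (HPT, Theorem 1). *Let Assumption 1 hold and fix $\omega>0$.*

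*(i) Under $P_n$,*
$$
\log g_n(\omega)=\omega^2U_n-\frac{\omega^4\gamma^2}{8}+o_{P_n}(1),\qquad U_n\Rightarrow N\Big(0,\frac{\gamma^2}{4}\Big),
$$
*and $G_n(\omega)$ is contiguous to $P_n$.*

*(ii) For $\alpha\in(0,1)$, let $\Psi_n^{\rm NP}$ be a possibly randomized Neyman–Pearson test of $P_n$ against $G_n(\omega)$, with exact level $\alpha$ and critical value $k_{n,\alpha}$. Then*
$$
k_{n,\alpha}\to\exp\{s z_{1-\alpha}-s^2/2\},\qquad
\mathbb E_{P_n}\big|\Psi_n^{\rm NP}-1\{F_n>z_{1-\alpha}\}\big|\to0,
$$
*and the second limit also holds under $G_n(\omega)$. The test $1\{F_n>z_{1-\alpha}\}$ asymptotically maximizes GOE-weighted power among tests of asymptotic level $\alpha$.*

*(iii) Let $\tau^2=\gamma^2/4$ and $U\sim N(0,\tau^2)$. For any fixed $\theta_1,\dots,\theta_m\ge0$, under $P_n$,*
$$
\big(U_n,\log g_n(\sqrt{\theta_1}),\dots,\log g_n(\sqrt{\theta_m})\big)
\Rightarrow\big(U,\theta_1U-\tfrac12\theta_1^2\tau^2,\dots,\theta_mU-\tfrac12\theta_m^2\tau^2\big).
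$$
*Hence the likelihood ratios of each finite subexperiment converge in law to those of the Gaussian shift $\{N(\theta\tau^2,\tau^2):\theta\ge0\}$. Under $G_n(\omega)$ we have $F_n\Rightarrow N(\omega^2\gamma/2,1)$, and the test in (ii) has limiting power $1-\Phi(z_{1-\alpha}-\omega^2\gamma/2)$.*

### 3.1. Two estimates on the bulk

In the rest of this section, $\mathbb E$ denotes expectation under $P_n$. Define the bulk
$$
\mathcal K_n=\big\{H:\ \|H\|_{\rm op}\le6\sqrt p,\quad|\operatorname{tr}H|\le p,\quad|\operatorname{tr}(H^2)-p^2|\le p^{3/2}\big\}.
$$
A union bound and Chebyshev's inequality give $Q_n(\mathcal K_n)\to1$ (Appendix A.1). Let
$$
L_n=\frac1{Q_n(\mathcal K_n)}\int_{\mathcal K_n}\ell_n(H)\,\mathrm dQ_n(H)
$$
be the likelihood ratio for the prior conditioned on the bulk. Since $\mathbb E\ell_n(H)=1$ and $g_n(\omega)-L_n=\int_{\mathcal K_n^c}\ell_n\,\mathrm dQ_n-Q_n(\mathcal K_n^c)L_n$,
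$$
\mathbb EL_n=1,\qquad\mathbb E|g_n(\omega)-L_n|\le2Q_n(\mathcal K_n^c)\to0.\tag{3}
$$

**Lemma 1** (Shift). *We have $\mathbb EF_n=0$ and $\mathbb EF_n^2=(n-1)(p+1)/(np)$. For every fixed $\omega>0$ and every Lipschitz function $f:\mathbb R\to\mathbb C$,*
$$
\mathbb E\{L_nf(F_n)\}=\mathbb Ef(F_n+s)+o(1).
$$

**Lemma 2** (Second moment). *For every fixed $\omega>0$, $\ \limsup_n\mathbb EL_n^2\le e^{s^2}$.*

### 3.2. Proof of Theorem 1

*Step 1: small strengths give the null limit.* Lemma 1 gives $\mathbb EF_n=0$, $\mathbb EF_n^2\to1$ and, with $f(x)=x$, $\mathbb E(L_nF_n)\to s$. Expanding the square and using Lemma 2,
$$
\limsup_n\mathbb E(L_n-1-sF_n)^2\le e^{s^2}-1-s^2.\tag{4}
$$
Let $\phi_n(\lambda)=\mathbb Ee^{\mathrm i\lambda F_n}$. By Lemma 1 with $f(x)=e^{\mathrm i\lambda x}$,
$$
\mathbb E\{(L_n-1-sF_n)e^{\mathrm i\lambda F_n}\}
=(e^{\mathrm i\lambda s}-1)\phi_n(\lambda)+\mathrm is\,\phi_n'(\lambda)+o(1).
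$$
Bound the left side by the Cauchy–Schwarz inequality and (4), use $|e^{\mathrm i\lambda s}-1-\mathrm i\lambda s|\le\lambda^2s^2/2$, and divide by $s$. This gives
$$
\limsup_n|\phi_n'(\lambda)+\lambda\phi_n(\lambda)|\le\frac{(e^{s^2}-1-s^2)^{1/2}}{s}+\frac{\lambda^2s}{2}.
$$
The left side does not depend on $\omega$, and the right side tends to zero as $\omega\downarrow0$. So the left side is zero for every $\lambda$. Because $|\phi_n'|\le\mathbb E|F_n|\le\sqrt2$, bounded convergence yields
$$
e^{\lambda^2/2}\phi_n(\lambda)-1=\int_0^\lambda e^{v^2/2}\{\phi_n'(v)+v\phi_n(v)\}\,\mathrm dv\to0.
$$
Thus $F_n\Rightarrow Z$ under $P_n$, that is, $U_n\Rightarrow N(0,\gamma^2/4)$.

*Step 2: the given strength gives the likelihood.* Now fix $\omega$. Put $f(x)=e^{sx-s^2/2}$ and $f_M=\min(f,M)$ for $M>0$. The function $f_M$ is bounded and Lipschitz, so the two lemmas and Step 1 give
$$
\limsup_n\mathbb E\{L_n-f_M(F_n)\}^2\le e^{s^2}-2\,\mathbb Ef_M(Z+s)+\mathbb Ef_M(Z)^2=:\delta_M.
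$$
Both $\mathbb Ef(Z+s)$ and $\mathbb Ef(Z)^2$ equal $e^{s^2}$, so $\delta_M\to0$ as $M\to\infty$ by monotone convergence. For every $\varepsilon>0$,
$$
\limsup_nP_n\{|L_n-f(F_n)|>\varepsilon\}\le\varepsilon^{-2}\delta_M+\mathbb P\{f(Z)\ge M\}.
$$
Letting $M\to\infty$ and using (3), we obtain $g_n(\omega)=f(F_n)+o_{P_n}(1)$. Since $F_n$ is tight, $f(F_n)$ is bounded away from zero in probability, and therefore
$$
\log g_n(\omega)=sF_n-s^2/2+o_{P_n}(1).\tag{5}
$$
This is the expansion in (i), because $sF_n=(\gamma/\gamma_n)\omega^2U_n$ and $s^2/2=\omega^4\gamma^2/8$. Contiguity follows from (3) and Lemma 2, since for any events $B_n$,
$$
G_n(\omega)(B_n)\le\{\mathbb EL_n^2\cdot P_n(B_n)\}^{1/2}+o(1).
$$

*Step 3: the Neyman–Pearson test.* Exact level implies
$$
P_n\{g_n(\omega)>k_{n,\alpha}\}\le\alpha\le P_n\{g_n(\omega)\ge k_{n,\alpha}\}.
$$
By (5), $g_n(\omega)\Rightarrow f(Z)$, whose distribution function is continuous and strictly increasing on $(0,\infty)$. Hence $k_{n,\alpha}\to f(z_{1-\alpha})$, and
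$$
s^{-1}\log\{g_n(\omega)/k_{n,\alpha}\}=F_n-z_{1-\alpha}+r_n,\qquad r_n=o_{P_n}(1).
$$
The two tests in (ii) agree outside the event $\{|F_n-z_{1-\alpha}|\le|r_n|\}$. This event has vanishing probability under $P_n$ by Step 1, and under $G_n(\omega)$ by contiguity.

For any test $\varphi_n$, taking the expectation of $\{g_n(\omega)-k_{n,\alpha}\}(\Psi_n^{\rm NP}-\varphi_n)\ge0$ gives
$$
\mathbb E_{G_n(\omega)}\varphi_n\le\mathbb E_{G_n(\omega)}\Psi_n^{\rm NP}+k_{n,\alpha}(\mathbb E\varphi_n-\alpha).
$$
If $\limsup_n\mathbb E\varphi_n\le\alpha$, the right side is at most $G_n(\omega)\{F_n>z_{1-\alpha}\}+o(1)$. This proves (ii).

*Step 4: the limit experiment.* Apply (i) at each $\omega=\sqrt{\theta_j}>0$, and note that $g_n(0)=1$. Slutsky's theorem gives the joint limit in (iii). The function $x\mapsto\exp(\theta x-\theta^2\tau^2/2)$ is the density of $N(\theta\tau^2,\tau^2)$ with respect to $N(0,\tau^2)$, which identifies the limit experiment. Finally, (3), Lemma 1 and Step 1 give $\mathbb E_{G_n(\omega)}h(F_n)\to\mathbb Eh(Z+s)$ for every bounded Lipschitz $h$. So $F_n\Rightarrow N(s,1)$ under $G_n(\omega)$, and the power formula follows. ∎

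## 4. Discussion

The deduction in Section 3.2 uses nothing about covariance matrices. It applies to any centered statistic with variance tending to one, provided that the shift property and the second-moment bound hold at every strength. The model enters only through the two lemmas. In their proofs, the relevant feature of the quadratic precision path is that $\Sigma-I_p$ has no term in $A^2$.

The argument concerns the Gaussian experiment of Theorem 1. HPT's null theory for non-Gaussian, studentized and demeaned data is a separate result, and we do not reprove it. Their rigidity and fixed-radius results use Theorem 1 as an input, and the present proof can supply that input.

## Appendix A. Proofs for Section 3.1

Throughout, $\omega>0$ is fixed. All orders and limits involving $H$ are uniform over $H\in\mathcal K_n$.

### A.1. The bulk

The unit sphere of $\mathbb R^p$ has a $1/4$-net $\mathcal N$ with at most $9^p$ points, and every symmetric $H$ satisfies $\|H\|_{\rm op}\le2\max_{v\in\mathcal N}|v'Hv|$ (Vershynin, 2012, Lemmas 5.2 and 5.4). By (1), $v'Hv\sim N(0,2)$. Since $e^{9/4}>9$,
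$$
Q_n\{\|H\|_{\rm op}>6\sqrt p\}\le2\cdot9^pe^{-9p/4}\to0.
$$
Also $\operatorname{tr}H\sim N(0,2p)$, and $\operatorname{tr}(H^2)\sim2\chi^2_{p(p+1)/2}$ has mean $p(p+1)$ and variance $4p(p+1)$. Chebyshev's inequality now gives $Q_n(\mathcal K_n)\to1$.

The identity $(1-x)(1+x+x^2)=1-x^3$ shows that
$$
\Delta:=\Sigma-I_p=-A+R,\qquad R=A^3\Sigma,
$$
where $R$ is symmetric. On $\mathcal K_n$,
$$
\begin{gathered}
\|A\|_{\rm op}=O(n^{-1/2}),\qquad\|A\|_F\to\omega\gamma,\qquad\operatorname{tr}A=O(1),\\
\|R\|_{\rm op}=O(n^{-3/2}),\qquad\|R\|_F=O(n^{-1}).
\end{gathered}\tag{6}
$$
In particular, $\|\Delta\|_{\rm op}=O(n^{-1/2})$ and $\|\Delta\|_F\to\omega\gamma$.

### A.2. Proof of Lemma 1

Let $Y_1,\dots,Y_n$ be independent $N_p(0,I_p)$ vectors, and put $b_{t,ij}=Y_{it}Y_{jt}-1\{i=j\}$. For symmetric weights $w=(w_{ij})$, define
$$
S(w)=\frac1{np}\sum_{t<u}\sum_{i,j}w_{ij}\,b_{t,ij}\,b_{u,ij}.
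$$
For fixed $t$, the variables $b_{t,ij}$, $i\le j$, are centered and uncorrelated, with variance $1$ if $i<j$ and $2$ if $i=j$. They are independent across $t$. The products $b_{t,ij}b_{u,ij}$, for $t<u$ and $i\le j$, are therefore centered and orthogonal, and
$$
\mathbb ES(w)^2=\frac{2(n-1)}{np^2}\sum_{i\le j}w_{ij}^2\le2\max_{i,j}w_{ij}^2.\tag{7}
$$
By (2), $F_n(Y)=S(w)$ with $w_{ij}\equiv1$. This gives the null mean and variance.

Now fix $H\in\mathcal K_n$. By (2), $F_n$ is unchanged when all observations undergo the same orthogonal transformation. To find its law under $N_p(0,\Sigma)^{\otimes n}$, we may thus take $X_{it}=\sigma_i^{1/2}Y_{it}$, where $\sigma_1,\dots,\sigma_p$ are the eigenvalues of $\Sigma$. Substituting
$$
X_{it}X_{jt}-1\{i=j\}=(\sigma_i\sigma_j)^{1/2}b_{t,ij}+(\sigma_i-1)1\{i=j\}
$$
into (2) gives, with $w_{ij}=\sigma_i\sigma_j-1$,
$$
F_n(X)-F_n(Y)=S(w)+\frac{n-1}{np}\sum_{t,i}\sigma_i(\sigma_i-1)b_{t,ii}+\frac{n-1}{2p}\|\Delta\|_F^2.
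$$
The first term has second moment $O(n^{-1})$ by (7), because $\max_{i,j}|w_{ij}|=O(n^{-1/2})$. The second has second moment at most $2np^{-2}\|\Sigma\|_{\rm op}^2\|\Delta\|_F^2=O(n^{-1})$. The third converges to $\omega^2\gamma/2=s$.

Hence $\mathbb E|F_n(X)-F_n(Y)-s|\to0$ uniformly on $\mathcal K_n$. For Lipschitz $f$, it follows that
$$
\mathbb E_{P_n}\{\ell_n(H)f(F_n)\}-\mathbb E_{P_n}f(F_n+s)\to0
$$
uniformly on $\mathcal K_n$. Averaging over the conditioned prior completes the proof. ∎

### A.3. Proof of Lemma 2

Let $H$ and $\tilde H$ be independent GOE matrices, and mark with a tilde the quantities built from $\tilde H$. Here $\mathbb E$ without a subscript is expectation over this pair. The matrix $\Sigma^{-1}+\tilde\Sigma^{-1}-I_p$ is positive definite, so Gaussian integration gives
$$
J:=\mathbb E_{P_n}\{\ell_n(H)\ell_n(\tilde H)\}
=\det\{\Sigma(\Sigma^{-1}+\tilde\Sigma^{-1}-I_p)\tilde\Sigma\}^{-n/2}
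=\det(I_p-\Delta\tilde\Delta)^{-n/2}.
$$
Let $\mathcal E_n$ be the event that both $H$ and $\tilde H$ lie in $\mathcal K_n$. By Tonelli's theorem,
$$
\mathbb E_{P_n}L_n^2=Q_n(\mathcal K_n)^{-2}\,\mathbb E[J;\mathcal E_n].
$$

On $\mathcal E_n$ we have $\|\Delta\tilde\Delta\|_{\rm op}=O(n^{-1})$, so for large $n$,
$$
\log J=\frac n2\sum_{k\ge1}\frac1k\operatorname{tr}\{(\Delta\tilde\Delta)^k\}.
$$
Insert $\Delta=-A+R$ and $\tilde\Delta=-\tilde A+\tilde R$ to obtain
$$
\log J=\xi+\rho+O(n^{-1}),
$$
where
$$
\xi=\frac n2\operatorname{tr}(A\tilde A),\qquad
\rho=\frac n4\operatorname{tr}\{(A\tilde A)^2\}-\frac n2\operatorname{tr}(R\tilde A)-\frac n2\operatorname{tr}(A\tilde R).
$$
Indeed, by (6), the omitted matrix products have total operator norm $O(n^{-3})$, and $|\operatorname{tr}M|\le p\|M\|_{\rm op}$ for any $p\times p$ matrix $M$. The three products in $\rho$ have operator norm $O(n^{-2})$, so $\rho$ is bounded on $\mathcal E_n$, uniformly in $n$.

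To treat $\xi$ and $\rho$, fix $H\in\mathcal K_n$ and integrate over the unrestricted GOE matrix $\tilde H$. By (1), $\xi$ is then centered normal with variance $\omega^2\|A\|_F^2/2\to2s^2$. Therefore
$$
\mathbb E[e^{\xi};\mathcal E_n]\le e^{s^2}+o(1),\qquad\mathbb E[e^{2\xi};\mathcal E_n]=O(1).\tag{8}
$$

Likewise, $n\operatorname{tr}(R\tilde A)$ is centered normal with variance $2\omega^2\|R\|_F^2=O(n^{-2})$. Exchanging the roles of $H$ and $\tilde H$ gives the same bound for $n\operatorname{tr}(A\tilde R)$.

For the remaining term of $\rho$, the orthogonal invariance of $\tilde H$ lets us take $A=\operatorname{diag}(a_1,\dots,a_p)$. Then
$$
n\operatorname{tr}\{(A\tilde A)^2\}=\frac{\omega^2}{n}\sum_{i,j}a_ia_j\tilde H_{ij}^2.
$$
This sum has mean $\omega^2n^{-1}\{(\operatorname{tr}A)^2+\|A\|_F^2\}=O(n^{-1})$ and variance at most $8\omega^4n^{-2}\|A\|_F^4=O(n^{-2})$. Altogether,
$$
\mathbb E[\rho^2;\mathcal E_n]=O(n^{-2}).\tag{9}
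$$

Since $\rho$ is bounded on $\mathcal E_n$, we have $e^\rho\le1+C|\rho|$ there for a constant $C$. The Cauchy–Schwarz inequality, (8) and (9) give
$$
\mathbb E[e^{\xi+\rho};\mathcal E_n]\le\mathbb E[e^\xi;\mathcal E_n]+C\big\{\mathbb E[e^{2\xi};\mathcal E_n]\,\mathbb E[\rho^2;\mathcal E_n]\big\}^{1/2}\le e^{s^2}+o(1).
$$
As $J=e^{\xi+\rho}\{1+O(n^{-1})\}$ on $\mathcal E_n$ and $Q_n(\mathcal K_n)\to1$, the lemma follows. ∎
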